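# Kähler metrisability, one column at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mettler showed that the (pseudo-)Kähler metrics compatible with a complex projective surface are governed by a closed linear system of rank 9 on its Cartan bundle. We give a short proof, valid in every complex dimension $n\ge2$. In a holomorphic chart, each column of the unknown Hermitian matrix satisfies the same equation for a single vector. That equation closes after one divergence, and the rest of the system follows from the product rule. No Ricci identity, Bianchi identity or representation theory is needed. The curvature obstructions and the classification of compatible metrics on domains in $\mathbb{CP}^n$ follow quickly.

## 1. Introduction

### Setting

Let $M$ be a complex manifold of dimension $n\ge2$. Latin indices run from $1$ to $n$, and repeated indices are summed. Rows and columns of $(n+1)\times(n+1)$ matrices are numbered from $0$. The standard basis of $\mathbb C^{n+1}$ is $e_0,\dots,e_n$, and $*$ denotes conjugate transpose. In a holomorphic chart, $\partial_k=\partial/\partial z^k$ and $\partial_{\bar k}=\partial/\partial\bar z^k$.

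A *complex projective structure* is an equivalence class of torsion-free connections preserving the complex structure. Two connections are equivalent if their complex Christoffel symbols differ by $\delta^i_k\beta_l+\delta^i_l\beta_k$ for a $(1,0)$-form $\beta$ [11]. A *compatible metric* is a Kähler metric, of any signature, whose Levi-Civita connection lies in the class.

In each holomorphic chart the class has a unique representative $\Pi^i_{kl}=\Pi^i_{lk}$ with $\Pi^i_{il}=0$, as in Thomas [12]. These functions are smooth but need not be holomorphic. Put

$$
Q_{kl}=\frac{\Pi^i_{km}\Pi^m_{il}-\partial_i\Pi^i_{kl}}{n-1},
\qquad
\phi=\phi_k\,dz^k=\begin{pmatrix}0&Q_{kl}\,dz^k\\ dz^i&\Pi^i_{kl}\,dz^k\end{pmatrix},
\tag{1}
$$

where $i$ labels the rows and $l$ the columns of $\phi$.

Let $P\subset\mathrm{PSL}(n+1,\mathbb C)$ be the stabiliser of $[e_0]$. The *Cartan geometry* of the structure is a principal $P$-bundle $\pi:B\to M$ with a matrix-valued 1-form $\theta$. Each holomorphic chart $V$ gives a trivialisation $\pi^{-1}(V)=V\times P$ in which

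$$
\theta=p^{-1}\phi\,p+p^{-1}dp,
\qquad
p=\begin{pmatrix}c&b\\0&a\end{pmatrix},\quad c\det a=1.
\tag{2}
$$

The matrix $p$ is defined up to a root of unity, which affects nothing below. The bundle is classical (see [3]) and is part of the data of the theorem. We use only (2), the property that characterises it in [9].

Put $\omega^i=\theta^i_0$, so that $\omega=c\,a^{-1}dz$. The curvature is

$$
d\theta+\theta\wedge\theta
=p^{-1}\bigl(\partial\phi+\phi\wedge\phi-\partial_{\bar m}\phi\wedge d\bar z^m\bigr)p
=\Theta^{2,0}+R_j\wedge\bar\omega^j .
$$

Here $\Theta^{2,0}=p^{-1}(\partial\phi+\phi\wedge\phi)p$ and

$$
R_j=-\bar c^{-1}\,\overline{a^m_j}\;p^{-1}(\partial_{\bar m}\phi)\,p .
\tag{3}
$$

Each $R_j$ is trace-free and annihilates $e_0$. We write its remaining entries as $(R_j)^i_k=W^i_{kl\bar j}\,\omega^l$ and $(R_j)^0_k=K_{kl\bar j}\,\omega^l$. By (3), the $W^i_{kl\bar j}$ are the components in the coframe $\omega$ of the *Weyl tensor* $-\partial_{\bar j}\Pi^i_{kl}$.

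### The theorem

Let $H$ be a function on an open subset of $B$ with values in the Hermitian $(n+1)\times(n+1)$ matrices. Let $\sigma=(H^{i\bar j})$ be its lower right $n\times n$ block. Consider the closed linear system

$$
dH+\theta H+H\theta^*+\tfrac1n\bigl(\alpha e_0^*+e_0\alpha^*\bigr)=0,
\qquad \alpha=R_jHe_j .
\tag{S}
$$

It has real rank $(n+1)^2$. Where $\sigma$ is invertible, put

$$
g_H=\frac{\omega^*\sigma^{-1}\omega}{|\det\sigma|}.
$$

**Theorem.**

**(a)** *Suppose $H$ satisfies* (S), *or merely its lower right block, on an open set $U\subset B$, and $\sigma$ is invertible. Then $g_H$ is locally the pullback of a compatible metric. If the fibres of $U\to\pi(U)$ are connected, it is the pullback of a compatible metric on $\pi(U)$.*

**(b)** *For every compatible metric $g$ on an open set $M'\subset M$, there is exactly one solution $H$ of* (S) *on $\pi^{-1}(M')$ with $g_H=\pi^*g$.*

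**(c)** *Let $n=2$. Let $\varepsilon_{ij}$ be skew with $\varepsilon_{12}=1$, and let $\varepsilon^{ij}$ be the inverse matrix. Write*

$$
\sigma^{i\bar j}=\varepsilon^{ik}\varepsilon^{jl}h_{k\bar l},\qquad
H^{i\bar0}=\varepsilon^{ik}h_k,\qquad H^{0\bar0}=-h .
$$

*Then $g_H=\pm h_{i\bar j}\,\omega^i\bar\omega^j/\det(h_{k\bar l})^2$, with locally constant sign, and* (S) *reads*

$$
\begin{aligned}
dh_{i\bar j}&=2h_{i\bar j}\operatorname{Re}\theta^0_0+h_{i\bar s}\overline{\theta^s_j}+h_{s\bar j}\theta^s_i+h_i\varepsilon_{sj}\bar\omega^s+\overline{h_j}\,\varepsilon_{si}\omega^s,\\
dh_k&=2\mathrm i\,h_k\operatorname{Im}\theta^0_0+h_l\theta^l_k+h_{k\bar i}\varepsilon^{ij}\overline{\theta^0_j}+\bigl(\varepsilon_{kl}h-\tfrac12\varepsilon^{ij}h_{s\bar i}W^s_{kl\bar j}\bigr)\omega^l,\\
dh&=-2h\operatorname{Re}\theta^0_0-2\varepsilon^{lk}\operatorname{Re}(h_l\theta^0_k)+\varepsilon^{ij}\varepsilon^{kl}\operatorname{Re}(h_{k\bar i}K_{ls\bar j}\,\omega^s).
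\end{aligned}
\tag{4}
$$

The sign in (c) is immaterial, since $g$ is compatible exactly when $-g$ is. For $n=2$ we therefore obtain Mettler's main theorem [9, Theorem 3.2], together with the converse given by his prolongation. Section 4 derives his other metrisability results. Section 5 explains two small corrections to his printed statement.

### Previous proofs

When the class is already known to contain a Kähler metric, the linear equation and its prolongation are due to Domashev and Mikeš [4, 10]. They were rediscovered for Hamiltonian 2-forms in [1].

Mettler [9] treated arbitrary structures on surfaces. He first derives differential Bianchi identities for three curvature quantities. He then prolongs twice, using $d^2=0$, Cartan's lemma and reality arguments.

The shortest derivations I know are those of Calderbank, Eastwood, Matveev and Neusser [3, §4] and Frost [6, Theorem 5.12], which hold in all dimensions. They follow the scheme used by Eastwood and Matveev [5] in the real case. Covariant derivatives of weighted tensors are commuted in two successive rounds. The curvature is split into Weyl and Rho parts, and its derivatives are collected into Cotton–York terms. The system can also be obtained from the general theory of BGG operators [7].

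For the flat case see also Tashiro [11] and, for $n=2$, the sketch by Timorin [13, Appendix 3].

### What is new

The results are known, and the contribution is the proof. It rests on two observations.

1. In a holomorphic chart, with the trace-free symbols $\Pi$, the metrisability equation does not mix the columns of $\sigma$. So only an equation for one vector has to be prolonged.
2. The remaining column of $H$ is a constant multiple of the antiholomorphic divergence of the others. Its equation, which contains every curvature term of (S), is then one application of the product rule.

These replace both rounds of curvature computation. We commute only ordinary partial derivatives, and we never differentiate the curvature.

The two lemmas below are classical in substance, and both are proved in full. Lemma 1 is the Kähler version [4, 9] of Liouville's linearising substitution [8]. Lemma 2 is formally the calculation behind the real projective tractor connection [2]. Because we use holomorphic charts, we do not cover the extension in [3] to non-integrable almost complex structures.

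## 2. The proof in a chart

This section contains all the analysis and does not use $B$.

Write a nondegenerate Hermitian metric as $g=dz^*G\,dz$. The mutually inverse formulas

$$
\sigma=|\det G|^{1/(n+1)}\,G^{-1},\qquad G^{-1}=|\det\sigma|\,\sigma
\tag{5}
$$

define a bijection $G\leftrightarrow\sigma$ of invertible Hermitian matrices.

**Lemma 1.** *The metric $g$ is compatible if and only if, for some functions $\lambda^{\bar j}$,*

$$
\partial_k\sigma^{i\bar j}+\Pi^i_{kl}\sigma^{l\bar j}+\delta^i_k\lambda^{\bar j}=0 .
\tag{6}
$$

*Proof.* Let $\Gamma^i_{kl}=(G^{-1}\partial_kG)^i_l$ be the symbols of the Chern connection. The metric is Kähler exactly when they are symmetric in $k,l$, and they are then the Levi-Civita symbols. So compatibility means that, for some $\beta$,

$$
\Gamma^i_{kl}=\Pi^i_{kl}+\delta^i_k\beta_l+\delta^i_l\beta_k .
$$

Put $\rho_k=\frac1{n+1}\partial_k\log|\det G|=\frac1{n+1}\Gamma^i_{ki}$. Then $\partial_k\sigma^{i\bar j}=(\delta^i_l\rho_k-\Gamma^i_{kl})\sigma^{l\bar j}$. Since $\sigma$ is invertible, we may write $\lambda^{\bar j}=\beta_l\sigma^{l\bar j}$, and (6) becomes

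$$
\Gamma^i_{kl}=\Pi^i_{kl}+\delta^i_k\beta_l+\delta^i_l\rho_k .
$$

In either display, contracting $i$ with $l$ gives $\beta_k=\rho_k$. The two conditions are therefore equivalent. ∎

Put $D_k=\partial_k+\phi_k$, acting on columns $v=(v^0,\dots,v^n)^{\mathsf T}$.

**Lemma 2.** *If the last $n$ entries of $D_kv$ vanish for all $k$, then $D_kv=0$.*

*Proof.* The hypothesis is

$$
\partial_kv^i+\Pi^i_{kl}v^l+\delta^i_kv^0=0 .
\tag{7}
$$

Its trace is $\partial_iv^i=-nv^0$. Apply $\partial_i$ to (7), sum over $i$, and use (7) to eliminate $\partial_iv^l$. Since $\Pi$ is trace-free,

$$
0=(1-n)\,\partial_kv^0+\bigl(\partial_i\Pi^i_{kl}-\Pi^i_{km}\Pi^m_{il}\bigr)v^l
=(1-n)\bigl(\partial_kv^0+Q_{kl}v^l\bigr).
$$

The last bracket is the remaining entry of $D_kv$. ∎

**Proposition 3.** *A Hermitian matrix function $\sigma$ satisfies* (6) *if and only if it is the lower right block of a Hermitian matrix function $H$ whose columns $H_0,\dots,H_n$ satisfy*

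$$
D_kH_j=0,\qquad D_kH_0=\tfrac1n(\partial_{\bar j}\phi_k)H_j .
\tag{8}
$$

*This $H$ is unique.*

*Proof.* The last $n$ entries of $D_kH_j=0$ are (6), with $\lambda^{\bar j}=H^{0\bar j}$.

Conversely, assume (6). Its trace gives $\lambda^{\bar j}=-\frac1n\partial_i\sigma^{i\bar j}$. Define

$$
H_j=(\lambda^{\bar j},\sigma^{1\bar j},\dots,\sigma^{n\bar j})^{\mathsf T},
\qquad H_0=-\tfrac1n\partial_{\bar j}H_j .
$$

The resulting matrix

$$
H=\begin{pmatrix}\frac1{n^2}\partial_i\partial_{\bar j}\sigma^{i\bar j}&-\frac1n\partial_i\sigma^{i\bar j}\\[3pt]-\frac1n\partial_{\bar j}\sigma^{i\bar j}&\sigma^{i\bar j}\end{pmatrix}
$$

is Hermitian because $\sigma$ is. Lemma 2 gives $D_kH_j=0$. The product rule then gives

$$
0=\partial_{\bar j}(D_kH_j)=-nD_kH_0+(\partial_{\bar j}\phi_k)H_j ,
$$

which is the second equation of (8).

For uniqueness we may assume $\sigma=0$, by linearity. The last $n$ entries of the first equation give $H^{0\bar j}=0$, hence $H^{j\bar0}=0$. Those of the second then give $H^{0\bar0}=0$. ∎

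This completes the prolongation.

## 3. Proof of the theorem

It remains to see that (S) is (8) written in a moving frame.

Work in a trivialisation (2) and put $\hat H=pHp^*$. Its lower right block is $\hat\sigma=a\sigma a^*$. Since $\omega=ca^{-1}dz$ and $c\det a=1$,

$$
g_H=\frac{dz^*\,\hat\sigma^{-1}\,dz}{|\det\hat\sigma|}.
\tag{9}
$$

This is the metric attached to $\hat\sigma$ by (5).

From (3) and $\overline{a^m_j}\,e_j=p^*e_m$ we get

$$
\alpha=\bar c^{-1}p^{-1}\hat\alpha,\qquad\text{where }\ \hat\alpha=-(\partial_{\bar m}\phi)\hat H_m .
$$

Also $e_0^*p^*=\bar c\,e_0^*$. Hence, if $E$ is the left side of (S), formula (2) gives

$$
pEp^*=d\hat H+\phi\hat H+\hat H\phi^*+\tfrac1n\bigl(\hat\alpha e_0^*+e_0\hat\alpha^*\bigr).
\tag{10}
$$

Along the fibres, the right side reduces to $d\hat H$. Its $dz^k$-components vanish exactly when $\hat H$ satisfies (8), and its $d\bar z^k$-components are their conjugate transposes. Thus (S) says precisely that $\hat H$ is locally constant on the fibres and satisfies (8).

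**(a)** If the lower right block of $E$ vanishes, so does that of $pEp^*$. By (10), $\hat\sigma$ is then locally constant on the fibres and satisfies (6).

If the fibres of $U$ are connected, $\hat\sigma$ descends to $\pi(U)\cap V$. Lemma 1 and (9) show that $g_H$ is the pullback of a compatible metric there. The metrics from different charts agree, since each pulls back to $g_H$. Every point of $B$ has arbitrarily small neighbourhoods with connected fibres, so the local assertion follows too.

**(b)** In a chart, (5) and (9) determine $\hat\sigma$ from $g$. By Lemma 1 and Proposition 3, it extends uniquely to a solution $\hat H$ of (8). As $P$ is connected, $H=p^{-1}\hat H(p^{-1})^*$ is the unique solution of (S) over the chart with $g_H=\pi^*g$. By uniqueness, these solutions agree on overlaps.

**(c)** The $(i,j)$, $(i,0)$ and $(0,0)$ entries of (S) are

$$
\begin{aligned}
0&=d\sigma^{i\bar j}+\theta^i_s\sigma^{s\bar j}+\sigma^{i\bar s}\overline{\theta^j_s}+\omega^iH^{0\bar j}+H^{i\bar0}\bar\omega^j,\\
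0&=dH^{i\bar0}+\theta^i_sH^{s\bar0}+H^{i\bar0}\overline{\theta^0_0}+\sigma^{i\bar j}\overline{\theta^0_j}+\omega^iH^{0\bar0}+\tfrac1nW^i_{sl\bar j}\sigma^{s\bar j}\omega^l,\\
0&=dH^{0\bar0}+2\operatorname{Re}\bigl(\theta^0_0H^{0\bar0}+\theta^0_kH^{k\bar0}+\tfrac1nK_{ls\bar j}\sigma^{l\bar j}\omega^s\bigr).
\end{aligned}
$$

Set $n=2$ and lower the free indices with $\varepsilon$. Every $2\times2$ matrix $X$ satisfies

$$
\varepsilon_{ki}X^i_s\varepsilon^{sl}=\delta^l_k\operatorname{tr}X-X^l_k .
$$

Together with $\theta^s_s=-\theta^0_0$ and $W^s_{sl\bar j}=0$, this turns the three lines into (4), term by term. Finally, $\det\sigma=\det(h_{k\bar l})$ and $\sigma^{i\bar j}h_{k\bar j}=\delta^i_k\det\sigma$, which gives the formula for $g_H$. ∎

## 4. Consequences

For $n=2$, the *Liouville curvature* has components $L_i$ defined by $(\Theta^{2,0})^0_i=L_i\,\omega^1\wedge\omega^2$. The next corollary contains [9, Theorem 3.1 and Proposition 3.2].

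**Corollary 4.** *If a compatible metric exists, then $\Theta^{2,0}=0$. For $n=2$ the Liouville curvature therefore vanishes, and moreover*

$$
h_{s\bar j}W^s_{ik\bar l}+h_{s\bar l}W^s_{ik\bar j}
=h_{i\bar s}\overline{W^s_{jl\bar k}}+h_{k\bar s}\overline{W^s_{jl\bar i}} .
\tag{11}
$$

*Proof.* Both assertions are independent of the frame, since $h_{i\bar j}$ is a real multiple of the metric. So we work in a chart, at $p=1$.

There $\Theta^{2,0}=\frac12[D_k,D_l]\,dz^k\wedge dz^l$. It annihilates $H_1,\dots,H_n$ by (8). It annihilates $e_0$ because $D_kD_le_0=\phi_ke_l$ is symmetric in $k,l$. These $n+1$ vectors form a basis, as $\sigma$ is invertible. Hence $\Theta^{2,0}=0$.

Now let $n=2$. For constant vectors $\xi,\eta$, write $\langle\xi,\eta\rangle=h_{i\bar j}\xi^i\bar\eta^j$ and $\Pi(\xi)^s=\Pi^s_{ik}\xi^i\xi^k$. Write also $\partial_\xi=\xi^k\partial_k$ and $\partial_{\bar\eta}=\bar\eta^l\partial_{\bar l}$. The first line of (4) gives

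$$
\partial_\xi\langle\xi,\eta\rangle=\langle\Pi(\xi),\eta\rangle,
\qquad
\partial_{\bar\eta}\langle\xi,\eta\rangle=\langle\xi,\Pi(\eta)\rangle .
$$

Equate the mixed second derivatives. The term $\langle\Pi(\xi),\Pi(\eta)\rangle$ cancels, leaving

$$
\langle\partial_{\bar\eta}\Pi(\xi),\eta\rangle=\langle\xi,\partial_{\bar\xi}\Pi(\eta)\rangle .
$$

Comparing coefficients of $\xi^i\xi^k\bar\eta^j\bar\eta^l$ gives (11). ∎

If $n=2$ and the only nonzero symbol is $\Pi^2_{11}=f$, then $L_1=\partial_2^2f$ at $p=1$. So $L=0$ is a nontrivial polynomial condition on the 2-jet of $\Pi$, and a generic structure has no compatible metric.

We turn to the standard structure on $\mathbb{CP}^n$, for which $\Pi=0$ in the affine charts. By pullback to $\mathbb C^{n+1}\setminus\{0\}$ at $Z$, identify $(1,0)$-covectors at $[Z]$ with row vectors $\xi$ such that $\xi Z=0$. For a Hermitian $(n+1)\times(n+1)$ matrix $C$ with adjugate $\operatorname{adj}C$, put

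$$
q_C(Z)=Z^*(\operatorname{adj}C)Z,\qquad
\gamma_C(\xi,\eta)=|q_C(Z)|\;\xi C\eta^*,\qquad
\Omega_C=\{[Z]:q_C(Z)\ne0\}.
$$

Replacing $Z$ by $tZ$ replaces $\xi$ by $\xi/t$. So $\gamma_C$ is a well-defined continuous Hermitian form on the cotangent bundle of $\mathbb{CP}^n$. The set $\Omega_C$ is nonempty exactly when $\operatorname{adj}C\ne0$, that is, when $\operatorname{rank}C\ge n$.

**Corollary 5.** *On a nonempty connected open set $\Omega\subset\mathbb{CP}^n$, the compatible metrics are exactly the $\gamma_C^{-1}$ with $\Omega\subset\Omega_C$, and the metric determines $C$. Thus, up to the choice of domain, compatible metrics correspond bijectively to Hermitian forms on $\mathbb C^{n+1}$ of rank at least $n$.*

For $n=2$ this is [9, Corollary 3.1].

*Proof.* In the chart $Z=(1,z)^{\mathsf T}$ we have $\phi=N^{-1}dN$, where $N=\begin{pmatrix}1&0\\z&I\end{pmatrix}$. Equation (8) and its conjugate transpose say that $d(NHN^*)=0$. On a connected set the solutions are therefore

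$$
H=N^{-1}C(N^{-1})^*,\qquad C=C^*\text{ constant}.
$$

The last $n$ rows of $N^{-1}$ represent the covectors $dz^i$. Also

$$
\det\sigma=e_0^*(\operatorname{adj}H)e_0=e_0^*N^*(\operatorname{adj}C)Ne_0=q_C(Z).
$$

Hence $|\det\sigma|\,\sigma$ is the matrix of $\gamma_C$. The same holds in every standard chart, by permuting the homogeneous coordinates. So $\gamma_C$ is nondegenerate exactly on $\Omega_C$, and its inverse there is compatible by Lemma 1.

Conversely, let $g$ be compatible on $\Omega$. Removing the complex hyperplane $Z^0=0$ leaves a connected dense subset of $\Omega$. On that subset, Lemma 1 and Proposition 3 give $g^{-1}=\gamma_C$ for a unique $C$. By continuity this holds on all of $\Omega$, and so $\Omega\subset\Omega_C$. ∎

## 5. Two remarks on the original statement

These remarks refer to the version of [9] dated 2 April 2014. They are not used in the proofs.

**The last coefficient.** In [9] the $K$-term in the third line of (4) is printed with a factor $\frac12$, although the preceding displays there give the factor $1$. Part (a) uses only the first line of (4), so it proves the printed implication with either factor.

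The converse needs the factor $1$. Indeed, the first two lines already determine $h_k$ and $h$, and the $K$-term does not vanish in general. For $g=e^{3|z|^2}|dz|^2+|dw|^2$, the only nonzero $Q_{kl}$ is $Q_{11}=2\bar z^2$, and at $p=1$

$$
K_{ls\bar j}\sigma^{l\bar j}\omega^s=-4\bar z\,e^{-2|z|^2}dz .
$$

**Connected fibres.** In [9] only $U$ itself is assumed connected. The conclusion must then be read locally, as in the first assertion of (a), because the metric on $\pi(U)$ can be multivalued.

For example, take $M=(\mathbb C/\mathbb Z)\times\mathbb C$ with $\Pi=0$, so that $B=M\times P$. Choose an injective path $p:[0,1]\to P$. A thin connected neighbourhood of the arc $t\mapsto((t,0),p(t))$ in $\mathbb C^2\times P$ maps diffeomorphically onto an open set $U\subset B$. Transport to $U$ the solution belonging to the Fubini–Study metric on $\mathbb C^2$. That metric has different coefficients at $(0,0)$ and $(1,0)$, which are the same point of $M$. So $g_H$ is not a pullback from $\pi(U)$.
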